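\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{mainagain}{Theorem 1}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\sub}{\subseteq}
\newcommand{\wh}{\widehat}

\title{A Short Proof that Dense Sumsets Contain a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of Chase's theorem that two subsets of $\{1,\dots,N\}$ of density at least $\frac{3}{8}+\ep$ have a square in their sumset once $N$ is large. The proof finds $10^{-5}\ep N^{3/2}$ pairs with square sum, which is optimal up to the constant.
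\end{abstract}

\maketitle

\section{Introduction}

How dense must two sets $A,B \sub \{1,\dots,N\}$ be to force a solution of $a+b=m^2$ with $a \in A$ and $b \in B$?

For $A=B$ the question goes back to Erd\H{o}s and Silverman (see \cite{eg}). Massias \cite{massias} found eleven residue classes mod $32$ whose union admits no solution. Lagarias, Odlyzko, and Shearer proved that no union of residue classes does better \cite{los1}, and they bounded the density of a general example by $0.475$ \cite{los2}. Khalfalah, Lodha, and Szemer\'edi \cite{kls} later brought this down to $\frac{11}{32}+o(1)$.

The question for two sets was answered by Chase \cite{chase}, whose theorem we reprove here.

\begin{theorem}\label{main}
Let $\ep>0$ and let $N$ be large in terms of $\ep$. If $A,B \sub \{1,\dots,N\}$ each have at least $(\frac38+\ep)N$ elements, then some element of $A+B$ is a perfect square.
\end{theorem}

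As Chase observed, $\frac38$ cannot be lowered: the squares mod $8$ are $0,1,4$, whereas
\begin{equation}\label{example}
\{0,1,5\}+\{2,5,6\}=\{2,3,5,6,7\} \quad \text{in } \Z/8\Z.
\end{equation}

The proof in \cite{chase}, the only earlier one we know of, first treats the problem in $\Z/q\Z$ and then passes to the integers. We keep this outline and replace both halves.

In \cite{chase} the modular problem is reduced, through Gauss sums and projection to $\Z/24\Z$, to an inequality in $48$ variables. That inequality is proved by a variational argument of Nazarov followed by a computer check of nearly a million cases. We instead use one polynomial in two variables,
$$P(\al,\beta) := \al\beta-\tfrac{3}{10}\big(\al(1-\al)+\beta(1-\beta)\big).$$
Modulo a power of $2$, a colouring of eight points shows that sets of densities $\al,\beta$ with no square in their sumset have $P(\al,\beta)\le 0$. This inequality survives the addition of any odd factor to the modulus, because $\frac{1}{\sqrt3}<\frac35$. Splitting the modulus by the Chinese remainder theorem goes back, in this context, to \cite{los1}. Our computation for the odd factor is a form of the one behind Hoffman's eigenvalue bound for two sets (see \cite[Section~2.4]{efp}), applied to the densities of fibres.

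To reach the integers, \cite{chase} decomposes $1_A$ and $1_B$ into locally periodic and uniform parts and counts squares on pairs of short intervals. We return to the shifting idea of \cite{kls}, which compares $a+b=m^2$ with $a+b+jQ=m^2$ for a highly divisible $Q$. Summing over a long enough range of $j$ gives the modular count for the whole of $A$ and $B$ at once, so no decomposition or localization is needed. This also improves the number of pairs with square sum from the $10^{-6}\ep^3N^{3/2}$ of \cite{chase} to $10^{-5}\ep N^{3/2}$. The two classical exponential sum estimates we need are proved along the way.

\section{Notation}

Write $[N]=\{1,\dots,N\}$ and $e(\theta)=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. The symbol $\E$ denotes a uniform average. Fourier transforms are $\wh{g}(r)=\E_x\, g(x)e(-rx/q)$ for $g:\Z/q\Z\to\R$, and $\wh{1_A}(\theta)=\sum_{a\in A}e(-a\theta)$ for $A\sub[N]$. As in \cite{chase}, $f_q(t)$ is the number of $z\in\Z/q\Z$ with $z^2\equiv t \bmod q$. The function $f_q$ has mean $1$, and $f_{qq'}=f_qf_{q'}$ when $q,q'$ are coprime.

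\section{The Modular Problem}\label{modularsection}

The goal of this section is a lower bound for the number of square sums mod $q$ that is uniform in $q$.

\begin{theorem}\label{modular}
Let $q$ be a multiple of $128$, and let $w_A,w_B:\Z/q\Z\to[0,1]$ have means $\al,\beta$. Then
$$\E_{n,n'\in\Z/q\Z}\, w_A(n)w_B(n')f_q(n+n') \ge 2^{-14}P(\al,\beta).$$
\end{theorem}

The threshold $\frac38$ is built into $P$. Indeed, if $\al,\beta\ge\frac38+\ep$, then
\begin{equation}\label{threshold}
10P(\al,\beta)=\al(3\al+5\beta-3)+\beta(5\al+3\beta-3)\ge 8\ep(\al+\beta)\ge 6\ep.
\end{equation}

We deal first with the odd part of the modulus.

\begin{lemma}\label{odd}
Let $\ell$ be odd, and let $g,h:\Z/\ell\Z\to\R$ have means $\al,\beta$. Then
$$\E_{x,y\in\Z/\ell\Z}\, f_\ell(x+y)P\big(g(x),h(y)\big)\ge P(\al,\beta).$$
\end{lemma}

\begin{proof}
For $r\not\equiv0 \bmod \ell$, the Gauss sum $\wh{f_\ell}(-r)=\E_z\,e(rz^2/\ell)$ satisfies
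$$|\wh{f_\ell}(-r)|^2=\E_d\, e(rd^2/\ell)\,\E_z\, e(2rdz/\ell)\le \E_d\,1_{\ell\mid 2rd}=\frac{\gcd(r,\ell)}{\ell}\le\frac13,$$
so $|\wh{f_\ell}(-r)|\le\frac35$. Since $f_\ell$ has mean $1$, the left side in the lemma is
$$\E_{x,y}\,f_\ell(x+y)g(x)h(y)+\tfrac{3}{10}\big(\E\, g^2+\E\, h^2-\al-\beta\big).$$
By Fourier inversion and Parseval, this equals
$$P(\al,\beta)+\sum_{r\ne0}\Big(\wh{f_\ell}(-r)\wh g(r)\wh h(r)+\tfrac3{10}|\wh g(r)|^2+\tfrac3{10}|\wh h(r)|^2\Big).$$
Each summand has real part at least $\frac{3}{10}\big(|\wh g(r)|-|\wh h(r)|\big)^2\ge0$.
\end{proof}

For the even part of the modulus we use only the residues in
$$R:=\{t\in\Z/128\Z : t\equiv1 \bmod 8\}\cup\{4,16\}.$$
An integer that reduces into $R$ has the form $4^i(8n+1)$, and is therefore a square modulo every power of $2$. We work mod $128$ so that $R$ can have this property and still meet each of the classes $0,1,4$ mod $8$. The next inequality is proved in Section \ref{localsection}.

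\begin{proposition}\label{local}
If $u,v:\Z/128\Z\to[0,1]$ have means $\al,\beta$, then
$$\sum_{s+t\in R}u(s)v(t)\ge P(\al,\beta).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{modular}]
Write $q=2^k\ell$ with $\ell$ odd. By the choice of $R$,
$$f_q(n)=f_{2^k}(n)f_\ell(n)\ge 1_R(n \bmod 128)\,f_\ell(n).$$
For $x\in\Z/\ell\Z$ and $s\in\Z/128\Z$, let $u_x(s)$ and $v_x(s)$ be the averages of $w_A$ and $w_B$ over those $n$ with $n\equiv x \bmod \ell$ and $n\equiv s \bmod 128$. Let $g(x)$ and $h(x)$ be the means of $u_x$ and $v_x$, so that $g,h$ have means $\al,\beta$. Then Proposition \ref{local} and Lemma \ref{odd} give
\begin{align*}
\E_{n,n'}\, w_A(n)w_B(n')f_q(n+n') &\ge \E_{x,y}\,f_\ell(x+y)\,\frac{1}{128^2}\sum_{s+t\in R}u_x(s)v_y(t)\\
&\ge 2^{-14}\,\E_{x,y}\,f_\ell(x+y)P\big(g(x),h(y)\big)\\
&\ge 2^{-14}P(\al,\beta).\qedhere
\end{align*}
\end{proof}

\section{Passing to the Integers}\label{integersection}

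We now deduce Theorem \ref{main} from Theorem \ref{modular}. Let
$$W(\theta):=\sum_{m=1}^{M}e(m^2\theta).$$
The first lemma says that translating the squares by a small multiple of a suitable $Q$ barely changes their Fourier transform. Its proof is the usual proof of Weyl's inequality (see, e.g., \cite[Chapter 3]{montgomery}).

\begin{lemma}\label{weyl}
For every $\delta>0$ there is a positive multiple $Q$ of $128$ such that, if $M$ is large in terms of $\delta$, then
$$|W(\theta)|\,|1-e(jQ\theta)|\le\delta M \qquad\text{for all } \theta\in\R \text{ and } 0\le j<2M.$$
\end{lemma}

\begin{proof}
Take $Q=128\cdot K!$ with $K$ large in terms of $\delta$. Dirichlet's approximation theorem gives a reduced fraction $c/q$ with $q\le M^{3/2}$ and $|2\theta-c/q|\le q^{-1}M^{-3/2}\le q^{-2}$.

If $q\le K$, then $2q\mid Q$, so $\|Q\theta\|\le QM^{-3/2}$. Hence $|1-e(jQ\theta)|\le4\pi QM^{-1/2}\le\delta$ for large $M$, which suffices as $|W(\theta)|\le M$.

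Suppose $q>K$. Expanding the square and summing geometric series gives
$$|W(\theta)|^2\le\sum_{|d|<M}\Big|\sum_{m:\ m,\,m+d\in[M]}e(2dm\theta)\Big|\le\sum_{|d|<M}\min\big(M,\|2d\theta\|^{-1}\big).$$
Cover the range of $d$ by at most $4M/q+1$ intervals of length $q/2$. Distinct $d,d'$ in one interval have $\|2(d-d')\theta\|\ge\frac1q-\frac{q/2}{q^2}=\frac1{2q}$, so each interval contributes $O(M+\sum_{i\le q}q/i)=O(M+q\log 2q)$. Thus
$$|W(\theta)|^2=O\big(M^2/K+M^{3/2}\log M\big)$$
with an absolute implied constant, and $|W(\theta)|\le\delta M/2$ when $K$ and $M$ are large.
\end{proof}

This lets us compare square sums in $\Z$ with square sums mod $Q$.

\begin{proposition}\label{transfer}
Let $\delta,Q$ be as in Lemma \ref{weyl}, let $N$ be large in terms of $\delta$, and put $M=\lceil\sqrt{2N}\rceil+Q$. Then all $A,B\sub[N]$ satisfy
$$\#\{(a,b)\in A\times B: a+b \text{ is a square}\}\ge\frac1{2M}\sum_{a\in A,\,b\in B}f_Q(a+b)-\delta MN.$$
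\end{proposition}

\begin{proof}
For $0\le j<2M$, let $T_j$ count the triples $(a,b,m)\in A\times B\times[M]$ with $a+b+jQ=m^2$. The quantity to be bounded is $T_0$. By orthogonality,
$$T_j=\int_0^1\wh{1_A}(\theta)\wh{1_B}(\theta)W(\theta)e(-jQ\theta)\,d\theta,$$
so Lemma \ref{weyl}, Cauchy--Schwarz, and Parseval give $|T_j-T_0|\le\delta MN$.

Now fix $(a,b)\in A\times B$ and put $n=a+b$. The interval $[\sqrt n,\sqrt n+Q)$ contains $Q$ consecutive integers $m$, all in $[M]$, and exactly $f_Q(n)$ of them have $m^2\equiv n \bmod Q$. For each of these,
$$0\le m^2-n=(m-\sqrt n)(m+\sqrt n)<2MQ,$$
so $(a,b,m)$ is counted by some $T_j$. Therefore
\[\sum_{a\in A,\,b\in B}f_Q(a+b)\le\sum_{j=0}^{2M-1}T_j\le 2M(T_0+\delta MN).\qedhere\]
\end{proof}

The main theorem follows, together with the count promised in the introduction.

\begin{mainagain}[quantitative form]
Let $\ep>0$ and let $N$ be large in terms of $\ep$. If $A,B\sub[N]$ each have at least $(\frac38+\ep)N$ elements, then at least $10^{-5}\ep N^{3/2}$ pairs $(a,b)\in A\times B$ have a square sum.
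\end{mainagain}

\begin{proof}
Take $\delta=10^{-6}\ep$, with $Q,M$ as in Proposition \ref{transfer}. Round $N$ up to the nearest multiple $N'$ of $Q$, and define $w_A:\Z/Q\Z\to[0,1]$ by
$$w_A(x):=\frac{Q}{N'}\,\#\{a\in A:a\equiv x \bmod Q\}.$$
Define $w_B$ in the same way. The means $|A|/N'$ and $|B|/N'$ are at least $\frac38+\ep-o(1)$ as $N\to\infty$. So Theorem \ref{modular} and \eqref{threshold} give
\begin{align*}
\sum_{a\in A,\,b\in B}f_Q(a+b)&=(N')^2\,\E_{x,y}\,w_A(x)w_B(y)f_Q(x+y)\\
&\ge\big(2^{-14}\cdot\tfrac35\ep-o(1)\big)N^2.
\end{align*}
As $M=(\sqrt2+o(1))\sqrt N$, Proposition \ref{transfer} yields at least
$$\left(\frac{3\ep}{5\cdot2^{15}\sqrt2}-\sqrt2\,\delta-o(1)\right)N^{3/2}$$
pairs. The first term in the bracket exceeds $1.2\cdot10^{-5}\ep$, and $\sqrt2\,\delta<0.15\cdot10^{-5}\ep$.
\end{proof}

\begin{remark}
The order $\ep N^{3/2}$ is best possible. Start from the two subsets of $[N]$ given by \eqref{example} and add $\ep N+O(1)$ elements to each. Every pair with square sum uses a new element, and each new element lies in at most $\sqrt{2N}$ such pairs.
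\end{remark}

\section{Proving the Inequality Modulo 128}\label{localsection}

It remains to prove Proposition \ref{local}. Writing $\gamma:=1-\al-\beta$, we will use $P$ in the form
\begin{equation}\label{gammaform}
10P(\al,\beta)=4\al\beta-3(\al+\beta)\gamma.
\end{equation}

\begin{proof}[Proof of Proposition \ref{local}]\mbox{}

\medskip
\underline{Step 1}: Reduction to sets.
\medskip

\noindent The difference $P(\E u,\E v)-\sum_{s+t\in R}u(s)v(t)$ is convex in $u$ for fixed $v$, and convex in $v$ for fixed $u$. Its maximum is therefore attained at indicator functions, and we may assume $u=1_U$ and $v=1_V$. If $U+V$ meets $R$, the sum is at least $1\ge P(\al,\beta)$. So we assume that $U+V$ misses $R$. By \eqref{gammaform}, we must show
\begin{equation}\label{goal}
4\al\beta\le3(\al+\beta)\gamma.
\end{equation}

\medskip
\underline{Step 2}: Colouring $\Z/8\Z$.
\medskip

\noindent For $i\in\Z/8\Z$, put
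$$U_i:=\{s\in U:s\equiv i \bmod 8\},\qquad V_i:=\{t\in V:t\equiv1-i \bmod 8\}.$$
Since $R$ contains the whole class $1$ mod $8$, at least one of $U_i,V_i$ is empty. Colour $i$ \emph{red} if $U_i$ is nonempty and \emph{blue} otherwise. Let $z_i\in[0,1]$ be $|U_i|/16$ for red $i$ and $|V_i|/16$ for blue $i$. Then
$$\sum_{i\text{ red}}z_i=8\al,\qquad\sum_{i\text{ blue}}z_i=8\beta,\qquad\sum_i(1-z_i)=8\gamma.$$
In particular $\gamma\ge0$.

Join a red $i$ to a blue $j$ by an edge whenever $j\equiv i+1 \bmod 4$. We claim that
\begin{equation}\label{edge}
z_i+z_j\le1\quad\text{for every edge } ij.
\end{equation}
Indeed, some $r\in\{4,16\}\sub R$ is congruent to $i+1-j$ mod $8$. The sets $r-U_i$ and $V_j$ are disjoint because $r\notin U+V$, and both lie in the class $1-j$ mod $8$, which has $16$ elements.

\medskip
\underline{Step 3}: Finding two edges.
\medskip

\noindent If some colour is not used, then $\al\beta=0$ and \eqref{goal} holds.

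Suppose some colour is used exactly once, at $i$, so that $z_i$ is $8\al$ or $8\beta$. Then $i$ has two neighbours: $i+1,i+5$ if it is red, and $i-1,i-5$ if it is blue. Each neighbour $j$ has $1-z_j\ge z_i$ by \eqref{edge}. Hence $\gamma\ge2\min(\al,\beta)$, and $3(\al+\beta)\gamma\ge6\al\beta$, which gives \eqref{goal}.

Finally, suppose each colour is used at least twice. Delete any one point of $\Z/8\Z$. Both colours and all four classes mod $4$ are still present, so among the remaining points we can walk from a red one to a blue one in steps congruent to $1$ mod $4$. Some step goes from red to blue, and this is an edge avoiding the deleted point. Thus no point lies on every edge. In a bipartite graph, pairwise intersecting edges have a common endpoint, so there must be two disjoint edges. By \eqref{edge}, we get $\sum_iz_i\le6$, that is, $\al+\beta\le\frac34$ and $\gamma\ge\frac14$. Consequently
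\[4\al\beta\le(\al+\beta)^2\le3(\al+\beta)\gamma.\qedhere\]
\end{proof}

\end{document}
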